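\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hS}{\widehat S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Finite-sample confidence bands for censored survival data:\\
the Hall--Wellner band and its correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hall--Wellner band is the standard extension of Kolmogorov's confidence
band to right-censored data. Its justification is asymptotic and holds on a
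truncated time interval, and the conjecture that the truncation can be dropped
is known to be false. We show that the exact guarantee of the uncensored
problem can nevertheless be kept. First, we construct an explicit band whose
two one-sided error probabilities are at most Smirnov's exact probability, for
every sample size, on the whole time axis and under any independent censoring
scheme. Without censoring it is Kolmogorov's band. Second, its width is
asymptotically that of the Hall--Wellner band wherever the risk set is of larger
order than $\sqrt n$, so the guarantee costs nothing to first order. Third, the
original Hall--Wellner upper limit is valid as it stands, in finite samples and
without truncation. The original lower limit is asymptotically valid, uniformly
over all models, while the risk set is of larger order than $\sqrt n$, and this
order cannot be lowered. For heterogeneous subjects the same statements hold
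for the censoring-contaminated survival curve, which gives simultaneous bands
for all nodes of a survival tree.
\end{abstract}

\noindent\textbf{MSC:} 62N01, 62G15, 62G30.\\
\textbf{Keywords:} Kaplan--Meier estimator, confidence band,
Kolmogorov--Smirnov statistic, risk set, censoring contamination.

\section{Introduction}\label{sec:intro}

For a complete sample, Kolmogorov's band $\hS\pm\eps$ around the empirical
survival function $\hS$ has an error probability that is known exactly for
every sample size. Under right censoring, $\hS$ becomes the Kaplan--Meier
estimator \cite{KM}, and the corresponding band is that of Hall and Wellner
\cite{HW}. It has been in routine use since 1980, but its coverage is known only
in the limit, on an interval at whose end a positive fraction of the sample is
still at risk. Hall and Wellner, and Gill \cite{Gill}, conjectured that it
remains valid up to the last observed failure. Chen and Ying \cite{CY} gave a
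counterexample. The equal-precision band \cite{Nair} and the likelihood ratio
bands \cite{HMY} also rest on limit theorems.

Finite-sample results are fewer. Bitouz\'e, Laurent and Massart \cite{BLM}
proved that
\[
\pr\Big\{\sqrt n\,\sup_t\,\{1-G(t)\}\,|\hS(t)-S(t)|>\lambda\Big\}
\le 2.5\exp(-2\lambda^2+C\lambda),
\]
where $G$ is the censoring distribution and $C$ is an unspecified constant.
The weight is unknown to the analyst. Even if it were known and $C$ were zero,
the resulting band would be wider than the Hall--Wellner band by a factor that
does not tend to one. The beta product intervals \cite{FBP} concern a single
time point. Matthews \cite{Matthews} computes a critical value for each observed
configuration of failures and censorings, but we know of no coverage proof for
that procedure under general independent censoring. Recent anytime-valid bands
\cite{HZR,MP} hold at all sample sizes at once, a requirement that excludes
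widths of order $n^{-1/2}$.

This leaves a basic question. Is there a band for censored data that
\begin{enumerate}
\item[(i)] keeps the exact one-sided guarantees of the uncensored problem, for
every $n$ and on the whole time axis;
\item[(ii)] is Kolmogorov's band when nothing is censored; and
\item[(iii)] is asymptotically as narrow as the Hall--Wellner band?
\end{enumerate}
To our knowledge no band with these properties has been given. We construct one.
Its upper limit is a rescaled Kaplan--Meier curve with $n\eps$ subjects added to
every risk set. Its lower limit is the root of an explicit polynomial equation.
The construction also settles the status of the original band: its upper limit
needs no correction at all, and only its lower limit can fail.

Our target for heterogeneous samples comes from the analysis of survival trees
by Cui, Zhu, Zhou and
Kosorok \cite{CZZK}. They observed that a hazard estimate computed from
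non-identically distributed subjects tracks the hazard averaged over those still
at risk, a target they call censoring contaminated. They then treated the effect
of censoring by reweighting each risk set. Our correction also acts on the
risk sets. Measured against the contaminated hazard, any censored sample
is a death process from which subjects are sometimes withdrawn, and only the
sizes of the risk sets matter. We can then ask how the risk sets should be
modified so that a withdrawal never raises the conditional probability of error.
The principle of controlling a conditional error probability is familiar from
adaptive designs \cite{MS}. The main technical result, Lemma~\ref{lem:key},
shows that our modification satisfies it exactly.

Section~\ref{sec:model} gives the model. Section~\ref{sec:target} describes the
target of a heterogeneous sample and shows how the classical band fails.
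Section~\ref{sec:band} presents the corrected band, its coverage and its width.
Section~\ref{sec:conseq} draws the consequences for the original band and for
survival trees, and Section~\ref{sec:disc} discusses limitations. All proofs
are in the appendices.

\section{Survival models and confidence bands}\label{sec:model}

A study starts with $n$ subjects. Let $R(t)$ be the number still under
observation just after time $t$, and let $D(t)$ be the number of failures
observed in $[0,t]$. Each failure lowers $R$ by one. Every other decrease of $R$
is a censoring, and censorings tied with a failure are counted after it. We use
the usual counting process form of independent censoring \cite{ABGK}.

\begin{assumption}\label{asm}
The processes $R$ and $D$ are adapted to a filtration satisfying the usual
conditions, $D(0)=0$, and $D$ has jumps of size one. There is a continuous,
nondecreasing, adapted process $\Lambda$ with $\Lambda(0)=0$ such that
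$D(t)-\int_0^tR(u-)\,\dd\Lambda(u)$ is a local martingale.
\end{assumption}

The target is $S(t)=\exp\{-\Lambda(t)\}$. Nothing more is assumed about the
censoring. It may be random or fixed, and it may depend on the observed past.

Call the size of the risk set just before a failure the \emph{level} of that
failure, and let $I(t)\subset\{1,\dots,n\}$ be the set of levels of the failures
in $[0,t]$. Fix $\eps>0$ and write
\[
a=n\eps,\qquad \lambda=\sqrt n\,\eps .
\]
The Kaplan--Meier estimator and the Hall--Wellner band $\hS\pm H$ are given by
\begin{equation}\label{eq:HW}
\hS(t)=\prod_{r\in I(t)}\Big(1-\frac1r\Big),\qquad
v(t)=\frac1n+\sum_{r\in I(t)}\frac1{r(r-1)},\qquad
H(t)=a\,v(t)\hS(t).
\end{equation}
If $1\in I(t)$, cancelling the factor $r-1$ gives
$H(t)=a\prod_{r\in I(t)\setminus\{1\}}(1-1/r)$. Without censoring,
$H\equiv\eps$.

Our benchmark is Smirnov's probability $p_n(\eps)=\pr\{\sup_t(S-\hS)(t)>\eps\}$
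for an uncensored sample from a continuous distribution. By symmetry it is also
the probability of the opposite deviation. Birnbaum and Tingey \cite{BT} showed
that, for $0<\eps<1$,
\[
p_n(\eps)=\eps\sum_{j=0}^{\lfloor n(1-\eps)\rfloor}\binom nj
\Big(\eps+\frac jn\Big)^{j-1}\Big(1-\eps-\frac jn\Big)^{n-j}.
\]
It satisfies $p_n(\eps)\le e^{-2\lambda^2}$ \cite{Massart,Reeve}, and
$p_n(\lambda/\sqrt n)\to e^{-2\lambda^2}$ for fixed $\lambda$.

\begin{remark}\label{rem:ties}
Our coverage bounds also hold if the failure times are i.i.d.\ with an arbitrary
distribution $F$, possibly with atoms, and are independent of the vector of
censoring times. In that case $S=1-F$, and $d$ tied failures in a risk set of
size $r$ receive the levels $r,r-1,\dots,r-d+1$.
\end{remark}

\section{The target of a band and the effect of censoring}\label{sec:target}

\subsection{Independent, non-identically distributed subjects}
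\label{sec:hetero}

If the failure times are i.i.d., continuous and independent of the censoring
times, Assumption~\ref{asm} holds with $S$ equal to their survival function.
It also holds for a heterogeneous sample. Let $(X_i,T_i,C_i)$ be i.i.d.\ triples
of covariates, failure time and censoring time. Suppose that $T_i$ and $C_i$ are
independent given $X_i$, with distributions $F(\cdot\mid X_i)$ and
$G(\cdot\mid X_i)$, the former continuous. Consider the subjects whose
covariates lie in a set $\cA$.

If the filtration records membership of $\cA$ but not the covariates, the
assumption holds with
\begin{equation}\label{eq:star}
\Lambda^\ast_\cA(t)=\int_0^t
\frac{E\big[\{1-G(u-\mid X)\}\,\dd F(u\mid X)\,\big|\,X\in\cA\big]}
{E\big[\{1-G(u-\mid X)\}\{1-F(u\mid X)\}\,\big|\,X\in\cA\big]} .
\end{equation}
This is the censoring-contaminated cumulative hazard of \cite{CZZK}. If the
filtration includes the covariates, the assumption holds with the sample
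analogue
\begin{equation}\label{eq:avg}
\Lambda_\cA(t)=\int_0^t
\frac{\sum_{X_i\in\cA}\one\{T_i\wedge C_i\ge u\}\,\dd\Lambda(u\mid X_i)}
{\sum_{X_i\in\cA}\one\{T_i\wedge C_i\ge u\}},
\end{equation}
where $\Lambda(\cdot\mid x)$ is the conditional cumulative hazard. Once the risk
set is empty, we continue \eqref{eq:avg} with the hazard of any one of its
subjects. A band that is valid under Assumption~\ref{asm} therefore covers
either contaminated curve, with no allowance for heterogeneity.

\subsection{A motivating example}\label{sec:example}

Suppose that all but $r$ subjects are censored at time zero. Until the first
failure, $\hS=1$ and $H=\eps$, whatever $r$ is. If that failure occurs after $S$
has dropped below $1-\eps$, the lower limit has been crossed. This has
probability $(1-\eps)^r$. Table~\ref{tab:ex} gives the values for a band whose
nominal one-sided error is below $0.025$.

\begin{table}[ht]
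\centering
\caption{Lower bounds on the error probability of the Hall--Wellner lower limit,
with $n=100$ and $\eps=0.136$.}\label{tab:ex}
\medskip
\begin{tabular}{|l|c|c|c|c|}
\hline
Subjects remaining, $r$ & 1 & 5 & 10 & 20\\ \hline
$(1-\eps)^r$ & 0.864 & 0.481 & 0.231 & 0.053\\ \hline
\end{tabular}
\end{table}

The band widens only when a failure is observed, and a small risk set can go a
long time without one. This explains the failure of the lower limit. It does not
apply to the upper limit, which can be crossed only at a failure. We therefore
treat the two limits differently.

\section{A risk-set-corrected band}\label{sec:band}

\subsection{Methodology}

Let $\Sigma_k$ be the sum of $k$ independent uniform variables on $[0,1]$, with
$\Sigma_0=0$, and define
\[
N(z)=\min\{k\ge0:\Sigma_k>z\},\qquad c_k(z)=\pr\{N(z)=k\}.
\]
For $z>0$ we have $c_k(z)>0$ exactly when $k>z$. Moreover
$c_k(z)=(1-z/k)\,b_k(z)$ for $k\ge1$, where $b_k$ is the density of $\Sigma_k$.
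Write $(r)_k=r(r-1)\cdots(r-k+1)$.

\begin{algorithm}[Corrected band]\label{alg}\normalfont
Given the data and $\eps>0$:
\begin{enumerate}
\item Set $a=n\eps$ and $w_k=c_k(a)(n)_k/n^k$ for $k=1,\dots,n$.
\item The upper limit is
\begin{equation}\label{eq:U}
U(t)=(1+\eps)\prod_{r\in I(t)}\Big(1-\frac1{r+a}\Big).
\end{equation}
\item If $R(t)\le a$, the lower limit is $L(t)=0$. Otherwise $L(t)$ is the
unique solution $s>0$ of
\begin{equation}\label{eq:L}
\sum_{k=1}^{R(t)}w_k\,s^{-k}\prod_{r\in I(t)}\Big(1-\frac kr\Big)=1 .
\end{equation}
\end{enumerate}
\end{algorithm}

The left side of \eqref{eq:L} is decreasing in $s$, so the root is found by
bisection. Both limits depend only on the order of the failures and censorings.
The product in \eqref{eq:U} is the constrained product-limit curve of Thomas and
Grunkemeier \cite{TG}, with its Lagrange multiplier fixed at $a$. Equation
\eqref{eq:L} is an instance of the method of mixtures \cite{RS}, with weights
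chosen to reproduce Kolmogorov's boundary exactly.

\subsection{Finite-sample coverage}

\begin{theorem}\label{thm:cover}
Under Assumption~\ref{asm}, or in the setting of Remark~\ref{rem:ties}, for
every $n\ge1$ and $\eps>0$,
\begin{align*}
\pr\{S(t)>U(t)\text{ for some }t\ge0\}&\le p_n(\eps),\\
\pr\{S(t)<L(t)\text{ for some }t\ge0\}&\le p_n(\eps).
\end{align*}
Without censoring, $U=\hS+\eps$ and $L=(\hS-\eps)_+$. Both bounds are therefore
attained by an uncensored sample from a continuous distribution.
\end{theorem}

Thus the absence of censoring is the least favourable case, and the usual
one-sided Kolmogorov--Smirnov tables apply. If $p_n(\eps)=\gamma/2$, then
$[L,U]$ has coverage at least $1-\gamma$. The proof is in
Appendix~\ref{app:cover}.

For the upper limit, the proof follows the function
\begin{equation}\label{eq:Phi}
\Phi_r(a,\beta)=\sum_{k=0}^r c_k(r+a-\beta)\,\frac{(r)_k}{\beta^k},
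\qquad \beta>0 .
\end{equation}
When $r$ subjects are at risk and $S/U=\theta$, the value
$\Phi_r\{a,\theta(r+a)\}$ is the conditional probability that $U$ will be
crossed if no further censoring occurs. A censoring replaces $r$ by $r-1$ and
leaves the unknown $\theta$ unchanged. We need it to lower this probability for
all $\theta$ at once.

\begin{lemma}\label{lem:key}
For every integer $r\ge1$, every $a>0$ and every $\theta\in(0,1]$,
\[
\Phi_{r-1}\{a,\theta(r-1+a)\}\le\Phi_r\{a,\theta(r+a)\}.
\]
\end{lemma}

\begin{remark}
There is little room in this inequality. Both sides have the same Brownian
approximation, and equality holds at $\theta=1-1/(r+a)$ for all $r$ and $a$.
The proof in Appendix~\ref{app:key} compares the two sums in \eqref{eq:Phi}
through a system of differential equations in $\theta$.
\end{remark}

\subsection{Width and asymptotic exactness}

The next comparison is deterministic. It holds for every data set.

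\begin{theorem}\label{thm:width}
We have $U(t)\le\hS(t)+H(t)$ for all $t$. Whenever $R=R(t)>4a$,
\begin{align*}
\frac1{1+a/R}&\le\frac{U(t)-\hS(t)}{H(t)}\le1,\\
\frac1{1+1/R}&\le\frac{\hS(t)-L(t)}{H(t)}
\le\frac1{1-4a/R}+\frac1{\lambda^2(e^{a/2}-1)} .
\end{align*}
\end{theorem}

For fixed $\lambda$ we have $a=\lambda\sqrt n$, so both ratios tend to one
wherever $R(t)/\sqrt n\to\infty$. Where a positive fraction of the sample is at
risk, the two bands differ by $O(1/n)$. Together with Theorem~\ref{thm:cover},
this establishes (i)--(iii).

\begin{corollary}\label{cor:exact}
Let the failure and censoring times be independent i.i.d.\ samples from
continuous distributions $F$ and $G$. Let
$\tau_\ast=\sup\{t:F(t)<1,\ G(t)<1\}$, and suppose that
\[
V(t)=\int_0^t\frac{\dd F}{(1-F)^2(1-G)}\to\infty
\quad\text{as }t\uparrow\tau_\ast .
\]
If $\eps=\lambda/\sqrt n$ with $\lambda>0$ fixed, then both probabilities in
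Theorem~\ref{thm:cover} tend to $e^{-2\lambda^2}$, and
\[
\pr\{L(t)\le S(t)\le U(t)\text{ for all }t\ge0\}
\to1-2\sum_{j\ge1}(-1)^{j-1}e^{-2j^2\lambda^2}.
\]
\end{corollary}

This is the whole-line limit that the uncorrected band can fail to have. The
condition on $V$ says that the time scale of the limiting Brownian bridge is
exhausted. Without it, the Hall--Wellner band with this critical value is itself
conservative on compact intervals.

\section{Consequences}\label{sec:conseq}

\subsection{The original Hall--Wellner band}

\begin{theorem}\label{thm:HW}
Let the supremum below range over all models satisfying Assumption~\ref{asm}.
\begin{enumerate}
\item[(a)] In every such model, and for all $n$ and $\eps$,
\[
\pr\{S(t)>\hS(t)+H(t)\text{ for some }t\ge0\}\le p_n(\eps).
\]
\item[(b)] If $\eps=\lambda/\sqrt n$ with $\lambda$ fixed and
$r_n/\sqrt n\to\infty$, then
\[
\limsup_{n\to\infty}\ \sup\ \pr\{S(t)<\hS(t)-H(t)
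\text{ for some $t$ with }R(t)\ge r_n\}\le e^{-2\lambda^2}.
\]
\item[(c)] The conclusion of (b) is false for
$r_n=\lfloor\kappa\sqrt n\rfloor$ with $0<\kappa<2\lambda$.
\end{enumerate}
\end{theorem}

By (a), the conjecture refuted in \cite{CY} is true for the upper limit, even in
finite samples. By (a) and (b), any asymptotic excess of error over the nominal
one-sided levels comes from the lower limit, at times when $O(\sqrt n)$ subjects
remain.

\subsection{Nodes of a survival tree}

If a tree is grown on an independent sample, Theorem~\ref{thm:cover} applies in
each node $\cA$ with the target $\exp(-\Lambda^\ast_\cA)$ from \eqref{eq:star}.
If it is grown on the same sample, we take a union bound over rectangles, as in
the adaptive concentration results of \cite{WW,CZZK}.

\begin{corollary}\label{cor:tree}
In the setting of Section~\ref{sec:hetero}, let $X_i\in\mathbb R^d$ and
$\gamma\in(0,1)$. For each axis-parallel rectangle $\cA$ containing
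$n_\cA\ge1$ subjects, compute $L_\cA$ and $U_\cA$ from those subjects with
\[
\eps_\cA=\{\log(2n^{2d}/\gamma)/(2n_\cA)\}^{1/2}.
\]
With probability at least $1-\gamma$,
\[
L_\cA(t)\le\exp\{-\Lambda_\cA(t)\}\le U_\cA(t)
\quad\text{for all such $\cA$ and all }t\ge0,
\]
where $\Lambda_\cA$ is given by \eqref{eq:avg}.
\end{corollary}

The statement holds for any splitting rule. It needs no covariate density,
minimum node size or lower bound on the probability of remaining at risk. If
the hazard rates of any two points of $\cA$ differ by at most $\eta$, then
\eqref{eq:avg} shows that $[e^{-\eta t}L_\cA(t),\,e^{\eta t}U_\cA(t)]$ covers
the survival curve of every point of $\cA$ on the same event.

\section{Discussion}\label{sec:disc}

Censoring need not weaken the one-sided guarantees of Kolmogorov's band, and
keeping them does not require a band wider than that of Hall and Wellner to
first order. The argument uses only the sizes of the risk sets, so it covers
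adaptive withdrawal and heterogeneous subjects without extra work.

Three limitations remain. First, our finite-sample two-sided bound is the sum
$2p_n(\eps)$ of the one-sided bounds. We have not proved the slightly smaller
bound given by Kolmogorov's exact two-sided distribution. In the limit the
difference is at most $2e^{-8\lambda^2}$, which is below $10^{-6}$ at the $95\%$
level. Second, Lemma~\ref{lem:key} is specific to linear boundaries, and we do
not know whether equal-precision or likelihood ratio bands have corrections of
the same kind. Third, when censoring depends on the covariates, the band covers
the contaminated curve. This is in general different from the marginal survival
function.

\appendix
\bigskip
\noindent The appendices and their main notation are as follows.

\begin{center}\small
\begin{tabular}{|l|p{4.1in}|}
\hline
Appendix \ref{app:renewal} & Identities for $c_k$ and $\Phi_r$.\\
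Appendix \ref{app:key} & Proof of Lemma \ref{lem:key}.\\
Appendix \ref{app:cover} & Proof of Theorem \ref{thm:cover}.\\
Appendix \ref{app:width} & Proofs of Theorems \ref{thm:width} and \ref{thm:HW}
and of the corollaries.\\ \hline
$R(t)$, $I(t)$ & Number at risk after $t$; levels of the failures up to $t$.\\
$a$, $\lambda$ & $n\eps$ and $\sqrt n\,\eps$.\\
$v$, $H$ & Variance factor and Hall--Wellner half-width in \eqref{eq:HW}.\\
$b_k$, $c_k$ & Density of $\Sigma_k$; probability that $N(z)=k$.\\
$\Phi_r$ & Conditional crossing probability in \eqref{eq:Phi}.\\ \hline
\end{tabular}
\end{center}

\section{}\label{app:renewal}

The function $\Phi_r$ is a finite-sample relative of the Pollaczek--Khinchine
formula for a queue with constant service times. We make no claim of novelty for
the identities in this appendix, and prove them for completeness.

Take $b_k$ right-continuous, and set $b_0=b_{-1}=0$. Derivatives in $z$ are
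right derivatives. For $z\ge0$ and $k\ge0$,
\begin{equation}\label{eq:facts}
kc_k(z)=(k-z)b_k(z),\qquad c_k'=b_{k-1}-b_k,\qquad
c_k(z-1)=c_k(z)-b_k(z)+b_{k+1}(z).
\end{equation}
For $k=0$ these are immediate, since $c_0(z)=\one\{z<0\}$. For $k\ge1$,
conditioning on $\Sigma_{k-1}$ gives
\[
c_k(z)=b_k(z)\,E\{1-(\Sigma_k-\Sigma_{k-1})\mid\Sigma_k=z\},
\]
and exchangeability gives the first identity. The other two follow from
$c_k(z)=\pr(\Sigma_{k-1}\le z)-\pr(\Sigma_k\le z)$ and
$b_{k+1}(z)=\pr(z-1<\Sigma_k\le z)$.

\begin{lemma}\label{lem:renewal}
Let $r\ge1$ and $a\ge0$.
\begin{enumerate}
\item[(a)] On $0<\beta\le r+a$ the function $\Phi_r(a,\cdot)$ is locally
Lipschitz, and its left derivative satisfies
$\beta\,\partial_\beta\Phi_r=r(\Phi_{r-1}-\Phi_r)$. For $\beta>r+a$ we have
$\Phi_r=1$.
\item[(b)] $\sum_{k=1}^rc_k(z)(r)_k/(r-z)^k=1$ for $0\le z<r$. Consequently
$0\le\Phi_r\le1$.
\item[(c)] $E[N(z)\{N(z)-1\}]=2z\,E\{N(z)\}$ for $z\ge0$.
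\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=r+a-\beta$ and $\gamma_k=(r)_k\beta^{-k}$, so that
$\beta\gamma_{k+1}=(r-k)\gamma_k$. If $z<0$, then $c_0(z)=1$ and $\Phi_r=1$.
For $z\ge0$, \eqref{eq:facts} gives
\[
\beta\,\partial_\beta\Phi_r
=-\sum_kkc_k\gamma_k-\beta\sum_kb_k(\gamma_{k+1}-\gamma_k)
=a\sum_kb_k\gamma_k .
\]
Also,
\[
r\Phi_{r-1}=\beta\sum_kc_k(z-1)\gamma_{k+1}
=\sum_k(c_k-b_k)(r-k)\gamma_k+\beta\sum_kb_k\gamma_k .
\]
Subtracting $r\Phi_r$ again leaves $a\sum_kb_k\gamma_k$. This proves (a).

When $a=0$ the derivative vanishes, and $\Phi_r(0,r)=1$. This proves the
identity in (b). The bound follows because $\beta\ge r-z$, and because
$\Phi_r=0$ when $z\ge r$.

For (c), the derivative of $E[N(N-1)]-2zE(N)$ is
$2\sum_kkb_k-2E(N)-2z\sum_kb_k$, which is zero by \eqref{eq:facts}. Termwise
differentiation is justified by $b_k(z)\le z^{k-1}/(k-1)!$. At $z=0$ we have
$N=1$, so both sides vanish.
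\end{proof}

\section{}\label{app:key}

\noindent\textbf{Proof of Lemma~\ref{lem:key}.}
For $r=1$ the left side is zero, so let $r\ge2$. Put
\[
m=r-1,\quad A=r+a,\quad B=A-1,\quad x=1-\theta,\quad z=Ax,\quad z'=Bx=z-x .
\]
The right and left sides of the lemma are the sums over $k$ of
\[
p_k=c_k(z)\frac{(r)_k}{(A-z)^k}
\qquad\text{and}\qquad
p_k'=c_k(z')\frac{(m)_k}{(B-z')^k},
\]
respectively. Here primes mark the smaller system, and a dot will denote
differentiation in $x$.

\medskip\noindent\emph{Step 1: the range $z\le1$.}
In this range $c_k(z)=z^{k-1}/(k-1)!-z^k/k!$ for $k\ge1$. The binomial theorem
gives
\[
\sum_kp_k=1-\frac aA\,\theta^{-r},\qquad
\sum_kp_k'=1-\frac aB\,\theta^{-m}.
\]
The claim is then equivalent to $\theta\ge B/A$, that is, to $z\le1$. From now
on $x\ge1/A$.

\medskip\noindent\emph{Step 2: deleting one subject.}
For $k=0,\dots,m$ define
\[
q_k=\Big(1-\frac kr\Big)p_k+\frac{k+1}r\,p_{k+1},\qquad f_k=q_k-p_k' .
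\]
Since $\sum_kq_k=\sum_kp_k$, we must show that $\sum_kf_k\ge0$. At $x=1/A$, the
formula for $c_k$ in Step 1 gives
\[
q_0=p_0'=0,\qquad
q_k=p_k'=\frac{(m)_k}{k!\,B^k}\Big(k-1+\frac kB\Big)\quad(k\ge1).
\]
Thus $f=0$ at $x=1/A$.

Define a linear map on vectors indexed by $0,\dots,m$ by
\[
(\cD y)_k=(B-k)y_k-(r-k)y_{k-1},\qquad y_{-1}=0 .
\]
It does not depend on $x$. It is triangular with diagonal entries
$B-k\ge a>0$, hence invertible. Define the vectors $u$ and $g$ by
\[
\cD u=f,\qquad (\cD g)_k=(k-z')u_k .
\]
They are continuous and piecewise continuously differentiable in $x$, and they
vanish at $x=1/A$. Summing $\cD u=f$ over $k$ gives
\begin{equation}\label{eq:sum}
\sum_kf_k=a\sum_ku_k .
\end{equation}

\medskip\noindent\emph{Step 3: a differential equation for $g$.}
Let
\[
j_k=b_k(z)\frac{(r)_k}{(A-z)^k},\qquad
j_k'=b_k(z')\frac{(m)_k}{(B-z')^k},\qquad
J_k=\Big(1-\frac kr\Big)j_k+\frac{k+1}r\,j_{k+1}.
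\]
By \eqref{eq:facts}, we have $kp_k=(k-z)j_k$ and $kp_k'=(k-z')j_k'$, and
\[
(1-x)\dot p_k=(r-k+1)j_{k-1}-(A-k)j_k,\qquad (1-x)\dot p'=-\cD j' .
\]
Substituting the first equation in the definition of $q$ gives
$(1-x)\dot q=-\cD J$. Hence $(1-x)\dot u=j'-J$.

Set $\omega_k=xj_{k+1}/r\ge0$. Using $k(k+1-z)-(k+1)(k-z')=x(B-k)$, we find
\[
kq_k-(k-z')J_k=\frac xr\{(B-k)j_{k+1}-(r-k)j_k\}=(\cD\omega)_k .
\]
Therefore $(1-x)(k-z')\dot u_k=-k(\cD u)_k+(\cD\omega)_k$. Differentiating the
definition of $g$ now yields
\[
(1-x)(\cD\dot g)_k=-k(\cD u)_k-(B-z')u_k+(\cD\omega)_k .
\]
With $\tilde u_k=(k+1)u_k$ we have
\[
k(\cD u)_k+(B-z')u_k=(\cD\tilde u)_k+(k-z')u_k=\{\cD(\tilde u+g)\}_k .
\]
Inverting $\cD$ gives $(1-x)\dot g_k=-(k+1)u_k-g_k+\omega_k$. For $k>z'$ we may
substitute $u_k=(\cD g)_k/(k-z')$ and obtain
\begin{equation}\label{eq:ode}
(1-x)\dot g_k+\Big\{1+\frac{(k+1)(B-k)}{k-z'}\Big\}g_k
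=\omega_k+\frac{(k+1)(r-k)}{k-z'}\,g_{k-1}.
\end{equation}

\medskip\noindent\emph{Step 4: the lowest index.}
Suppose that $1\le k\le m$ and $k-1\le z'<k$. We show that the right side of
\eqref{eq:ode} is nonnegative. Since $c_i(y)=0$ for $i\le y$, we have $f_i=0$
for $i\le k-2$ and $f_{k-1}=kp_k/r$. It follows that $u_i=g_i=0$ for
$i\le k-2$, and that
\begin{equation}\label{eq:low}
u_{k-1}=\frac{kp_k}{r(A-k)}\ge0,\qquad
g_{k-1}=-\frac{(z'-k+1)\,kp_k}{r(A-k)^2}\le0 .
\end{equation}
If $z\ge k$, then $p_k=0$ and there is nothing to prove. Otherwise
$1\le z<k$, so $k\ge2$, and $h=k-z$ satisfies $0<h\le1-x$. Note that
\[
k-z'=h+x,\qquad A-k=A(1-x)-h,\qquad
\frac{j_{k+1}}{j_k}=\frac{b_{k+1}(z)}{b_k(z)}\,\frac{r-k}{A(1-x)} .
\]
The required inequality therefore reads
\begin{equation}\label{eq:need}
z\,b_{k+1}(z)\ge(k+1)\,b_k(z)\,
\frac{h(1-x)(1-x-h)}{(h+x)(1-x-h/A)^2}.
\end{equation}
Let $\varrho=1-x-hx>0$. Since $1/A\le x$, we have $1-x-h/A\ge\varrho$. Also,
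\begin{align*}
(1-h)\varrho-(1-x-h)&=h^2x\ge0,\\
(h+x)\varrho-h(1-x)&=x\{1-x-h(h+x)\}\ge0,
\end{align*}
where the last inequality uses $1-x\ge h$ and $h+x\le1$. The fraction in
\eqref{eq:need} is thus at most $1-h$.

By the symmetry of the densities $b_k$,
\[
b_k(z)=\frac{h^{k-1}}{(k-1)!},\qquad
b_{k+1}(z)=\frac{(1+h)^k-(k+1)h^k}{k!}
\ge\frac{h^{k-2}}{(k-1)!}\Big\{h(1-h)+\frac{k-1}2\Big\}.
\]
The inequality keeps the three highest terms of $(1+h)^k$. As $z\ge k-1$,
\eqref{eq:need} follows from
\[
(k-1)\Big\{h(1-h)+\frac{k-1}2\Big\}\ge(k+1)h(1-h).
\]
This is equivalent to $(k-1)^2\ge4h(1-h)$, which holds for $k\ge2$.

\medskip\noindent\emph{Step 5: conclusion.}
We claim that $g_k\ge0$ on $1/A\le x<k/B$ for each $k=1,\dots,m$, and argue by
induction on $k$. On this interval the right side of \eqref{eq:ode} is
nonnegative. This follows from the induction hypothesis where $z'<k-1$, and from
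Step 4 elsewhere. The coefficients in \eqref{eq:ode} are continuous on the
interval, and $g_k$ starts at zero. An integrating factor proves the claim.

If $z'\ge m$, then $p'=0$ and the lemma is trivial. Otherwise let
$k_0=\lfloor z'\rfloor+1\le m$. Summation by parts gives
\[
\sum_ku_k=u_{k_0-1}-\frac{r-k_0}{k_0-z'}\,g_{k_0-1}
+\sum_{k=k_0}^mg_k\Big(\frac{B-k}{k-z'}-\frac{m-k}{k+1-z'}\Big).
\]
The first two terms are nonnegative by \eqref{eq:low}. The sum is nonnegative by
the claim and $B>m$. Equation \eqref{eq:sum} completes the proof. \hfill$\Box$

\section{}\label{app:cover}

\noindent\textbf{Proof of Theorem~\ref{thm:cover}.}
Write $M(t)=D(t)-\int_0^tR(u-)\,\dd\Lambda(u)$.

\medskip\noindent\emph{Upper limit.}
Let $\sigma=\inf\{t:S(t)>U(t)\}$. The process $S$ is continuous and
nonincreasing, and $U$ changes only at failures. Hence $\sigma$, if finite, is a
failure time at which $S>U$. Put
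\[
\beta(t)=\{R(t)+a\}\,\frac{S(t)}{U(t)},\qquad Z(t)=\Phi_{R(t)}\{a,\beta(t)\},
\]
and stop these processes at $\sigma$ or when $R$ reaches zero. No first crossing
can occur after $R$ has reached zero. We have $Z(\sigma)=1$ on
$\{\sigma<\infty\}$. The process $Z$ changes in three ways.
\begin{itemize}
\item Between events, $\dd\beta=-\beta\,\dd\Lambda$. By
Lemma~\ref{lem:renewal}(a), $\dd Z=-R(\Phi_{R-1}-\Phi_R)\,\dd\Lambda$.
\item At a failure of level $r$, both $R+a$ and $U$ are multiplied by
$(r-1+a)/(r+a)$. So $\beta$ is unchanged, and $Z$ jumps by $\Phi_{r-1}-\Phi_r$.
\item At a censoring, $\theta=S/U$ is unchanged. If $\theta\le1$, then $Z$ does
not increase, by Lemma~\ref{lem:key}. If $\theta>1$, then $Z$ stays at one.
\end{itemize}
Thus $Z$ is the sum of a nonincreasing process and the integral of a bounded
predictable process against $M$. Being bounded, it is a supermartingale. Before
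any censoring at time zero we have $R=n$ and $\beta=n$. Therefore
\[
\pr(\sigma<\infty)\le\Phi_n(a,n)=\sum_{k=1}^nw_k .
\]

Without censoring, the product \eqref{eq:U} telescopes to
$(R+a)/n=\hS+\eps$. For an i.i.d.\ continuous sample, $Z$ is then a bounded
martingale with terminal value $\one\{\sigma<\infty\}$. This shows that
\begin{equation}\label{eq:pn}
\sum_{k=1}^nw_k=p_n(\eps),
\end{equation}
and proves the first bound.

\medskip\noindent\emph{Lower limit.}
For $k=1,\dots,n$ let
\[
Q_k(t)=\one\{R(t)\ge k\}\,S(t)^{-k}\prod_{r\in I(t)}\Big(1-\frac kr\Big)\ge0 .
\]
While $R\ge k$, this process has drift $kQ_k\,\dd\Lambda$. At a failure of level
$r\ge k$ it is multiplied by $1-k/r$. At a censoring it is unchanged or drops to
zero. Hence
\[
\dd Q_k(t)\le-\frac{k\,Q_k(t-)}{R(t-)}\,\dd M(t),
\]
and $Q_k$ is a nonnegative local supermartingale with $Q_k(0)\le1$. By
\eqref{eq:pn} and the maximal inequality, $Q=\sum_kw_kQ_k$ satisfies
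$\pr(\sup_tQ(t)>1)\le p_n(\eps)$. By \eqref{eq:L}, $S(t)<L(t)$ implies
$Q(t)>1$. This proves the second bound.

Without censoring, $\prod_{r\in I(t)}(1-k/r)=(R)_k/(n)_k$. Equation \eqref{eq:L}
becomes $\sum_kc_k(a)(R)_k/(ns)^k=1$. By Lemma~\ref{lem:renewal}(b), its
solution for $R>a$ is $s=(R-a)/n=\hS-\eps$.

\medskip\noindent\emph{Atoms.}
In the setting of Remark~\ref{rem:ties}, write $T_i=F^{-1}(\xi_i)$, with $\xi_i$
i.i.d.\ uniform and independent of the censoring times. The sample with failure
times $\xi_i$ and censoring times $F(C_i)$ satisfies Assumption~\ref{asm}. We
mark its quantities with a tilde. Since $T_i\le t$ if and only if
$\xi_i\le F(t)$, we have
\[
I(t)=\tilde I\{F(t)\},\qquad S(t)=\tilde S\{F(t)\},\qquad
R(t)\le\tilde R\{F(t)-\},
\]
with $\tilde R(0-)=n$. Hence $U(t)=\tilde U\{F(t)\}$ and
$Q(t)\le\tilde Q\{F(t)-\}$, where $\tilde Q(0-)=p_n(\eps)\le1$. Both bounds
carry over. \hfill$\Box$

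\section{}\label{app:width}

\noindent\textbf{Proof of Theorem~\ref{thm:width}.}
\emph{Upper limit.} The ratio $\rho=U/\hS$ starts at $1+a/n$. A failure of level
$r\ge2$ multiplies it by $1+a/\{(r+a)(r-1)\}$. If every level above $r$ were a
failure, these factors would telescope to give $\rho=1+a/r$. So just before a
failure of level $r$ we have $1\le\rho\le1+a/r$, and the increment of $\rho$
lies between
\[
\frac1{1+a/r}\cdot\frac a{r(r-1)}\qquad\text{and}\qquad\frac a{r(r-1)} .
\]
Summing over $r\in I(t)$ gives $H/(1+a/R)\le U-\hS\le H$ when $R\ge1$. The upper
bound holds whenever $1\notin I(t)$. A failure of level one multiplies $U$ by
$a/(1+a)$. Afterwards $U$ is at most $a$ times the previous value of $\hS$,
which is $H$.

\medskip\noindent\emph{Lower limit.} Let $R>4a$. For $k\le R$ define
\[
\varphi_k(y)=-\sum_{i=0}^{k-1}\log(1-iy),\qquad 0\le y\le1/R .
\]
This function is convex and nondecreasing, and
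$\exp\{-\varphi_k(1/r)\}=(r)_k/r^k$. Writing $L=\ell\hS$, equation \eqref{eq:L}
becomes
\begin{equation}\label{eq:ell}
\sum_{k=1}^Rc_k(a)\,e^{-\psi_k}\,\ell^{-k}=1,
\end{equation}
where
\[
\psi_k=\varphi_k\Big(\frac1n\Big)+\sum_{r\in I(t)}
\Big\{\varphi_k\Big(\frac1{r-1}\Big)-\varphi_k\Big(\frac1r\Big)\Big\}.
\]
Thus $\psi_k$ is the integral of $\varphi_k'$ over a subset of $[0,1/R]$ of
length $v=v(t)$. By convexity,
\begin{equation}\label{eq:psi}
\varphi_k(v)\le\psi_k\le v\,\varphi_k'(1/R).
\end{equation}

Let $r_\ast=\lceil1/v\rceil\ge R$. The first inequality in \eqref{eq:psi} gives
$e^{-\psi_k}\le(r_\ast)_k/r_\ast^k$. Lemma~\ref{lem:renewal}(b) then shows that
$\ell\le1-a/r_\ast$. Hence
\[
1-\ell\ge\frac{av}{1+v}\ge\frac{av}{1+1/R},
\]
which is the stated lower bound on $(\hS-L)/H$.

For the upper bound, let $N=N(a)$, $k_1=\lceil4a\rceil\le R$ and
$v_1=v/(1-4a/R)$. By \eqref{eq:psi}, $\psi_k\le v_1k(k-1)/2$ for $k\le k_1$.
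Hoeffding's inequality gives
\[
\pi:=\pr(N>k_1)=\pr(\Sigma_{k_1}\le a)\le e^{-k_1/8}\le e^{-a/2}.
\]
Since $N-1>2a$ on $\{N>k_1\}$, Lemma~\ref{lem:renewal}(c) implies
\[
E\{N(N-1);N\le k_1\}\le2a\,E(N;N\le k_1).
\]
Take $y=av_1+\pi/\{a(1-\pi)\}$. Using $e^s\ge1+s$ and $N>a$, the left side of
\eqref{eq:ell} at $\ell=e^{-y}$ is at least
\[
E\{1+Ny-v_1N(N-1)/2;\ N\le k_1\}\ge(1-\pi)\{1+a(y-av_1)\}=1 .
\]
The root therefore satisfies $\ell\ge e^{-y}\ge1-y$. Dividing $1-\ell\le y$ by
$av$, and using $a^2v\ge a^2/n=\lambda^2$, completes the proof. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Corollary~\ref{cor:exact}.}
Fix $\tau<\tau_\ast$ and let $K=V/(1+V)$. Hall and Wellner \cite{HW} proved that
$\lambda(\hS-S)/H$ converges weakly on $[0,\tau]$ to $W\circ K$, where $W$ is a
standard Brownian bridge. The ratio $R(\tau)/n$ has a positive limit. By
Theorem~\ref{thm:width}, $(U-\hS)/H$ and $(\hS-L)/H$ therefore tend to one
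uniformly on $[0,\tau]$, in probability.

It follows that the probability of crossing a given limit on $[0,\tau]$ tends to
$\pr\{\sup_{s\le K(\tau)}W(s)>\lambda\}$. This increases to $e^{-2\lambda^2}$ as
$\tau\uparrow\tau_\ast$. By Theorem~\ref{thm:cover}, the probability of crossing
that limit anywhere is at most $p_n(\eps)\to e^{-2\lambda^2}$. This proves the
one-sided statements.

It also shows that the probability of crossing a given limit after $\tau$ but
not before tends to zero, as $n\to\infty$ and then $\tau\uparrow\tau_\ast$. The
two-sided coverage thus tends to $\pr(\sup_s|W(s)|\le\lambda)$, which is the
stated series. \hfill$\Box$

\bigskip\noindent\textbf{Proof of Theorem~\ref{thm:HW}.}
Part (a) follows from Theorem~\ref{thm:cover} and $U\le\hS+H$.

For (b), fix $\lambda'<\lambda$, and let $L'$ be the lower limit computed with
$\eps'=\lambda'/\sqrt n$. The half-width $H$ is proportional to $\lambda$. By
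Theorem~\ref{thm:width}, for all large $n$ and every data set, we have
$L'\ge\hS-H$ wherever $R\ge r_n$. The probability in (b) is then at most
$p_n(\eps')\to e^{-2\lambda'^2}$. Let $\lambda'\uparrow\lambda$.

For (c), use the example of Section~\ref{sec:example} with $r=r_n$. The error
probability is at least $(1-\eps)^{r_n}\to e^{-\kappa\lambda}>e^{-2\lambda^2}$.
\hfill$\Box$

\bigskip\noindent\textbf{Proof of Corollary~\ref{cor:tree}.}
Condition on the covariates. Rectangles cut out at most $n^{2d}$ nonempty subsets
of the sample, and each subset satisfies Assumption~\ref{asm} with the hazard
\eqref{eq:avg}. By Theorem~\ref{thm:cover}, each band fails with probability at
most $2\exp(-2n_\cA\eps_\cA^2)=\gamma/n^{2d}$. A union bound finishes the proof.
\hfill$\Box$

\end{document}
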